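\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\hop}{\operatorname{hop}}

\title{Two Cuts Suffice: Simple Planar Emulators for String Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Conroy, Tan, and Zheng, and independently Davies, proved that every string graph has a planar emulator with constant distortion. We give a short, self-contained proof with a smaller constant. The construction has no recursion: we cut the drawing along breadth-first layers, move each cut slightly, and cut once more. The analysis uses planarity only through one $K_{3,3}$-minor argument.

We also give a short proof of the $(1+\e)$-distortion theorem of Chang et al., and lower its additive error from $O(\e^{-4}\log^{17}n)$ to $O(\e^{-2}\log^5 n)$.
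\end{abstract}

\section{Introduction}

A \emph{string graph} has one vertex for each member of a finite family of arcs in the plane, and an edge for each pair of arcs that meet. We write $\delta_G$ for shortest-path distance in a graph $G$, where string graphs are always unweighted. A \emph{planar emulator} of $G$ is an edge-weighted planar graph that contains the vertices of $G$ and approximates their distances.

Unit-disk graphs have planar subgraphs that preserve distances up to a constant factor~\cite{Bin20}. General string graphs seem much further from planar, since one string may cross many others, each many times. Nevertheless, Chang, Conroy, Tan, and Zheng~\cite{CCTZ26} and Davies~\cite{Dav25} independently showed that all of them have constant-distortion planar emulators.

\paragraph{Main results.}
We give a simpler proof of this theorem \cite[Theorem~1.1]{CCTZ26}, including its algorithmic part.

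\begin{theorem}\label{thm:main}
Every string graph $G$ has an edge-weighted planar graph $H$ with $V(G)\subseteq V(H)$ and
\[
\delta_G(u,v)\le\delta_H(u,v)\le 55862\cdot\delta_G(u,v)\qquad\text{for all }u,v\in V(G).
\]
From a representation of $G$ with $N$ crossings, $H$ can be built in time polynomial in $|V(G)|+N$.
\end{theorem}

The constant in \cite{CCTZ26} is $191389$; we have not optimized ours. The proof is complete at the end of Section~\ref{S:const}. In Section~\ref{S:eps} we deduce the second main theorem of \cite{CCTZ26}, with a smaller additive error.

\begin{theorem}\label{thm:eps}
For every $n$-vertex string graph $G$ and every $\e\in(0,1)$, there is a planar graph $H$ with non-negative edge weights and at most $2n$ vertices, such that $V(G)\subseteq V(H)$ and
\[
\delta_G(u,v)\le\delta_H(u,v)\le(1+\e)\,\delta_G(u,v)+O(\e^{-2}\log^5 n)\qquad\text{for all }u,v\in V(G).
\]
From a representation of $G$ with $N$ crossings, $H$ can be built in time polynomial in $n+N$.
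\end{theorem}

\paragraph{Applications.}
The tree covers, distance oracles, and bounded-treewidth embeddings of \cite{CCTZ26} use a constant-distortion emulator as a black box, so ours can be substituted. We do not revisit those results.

\paragraph{Related work.}
We know of two earlier proofs of Theorem~\ref{thm:main}. The one in \cite{CCTZ26} adapts the shortcut partition of \cite{CCL23}. It sweeps the outer face with thickened shortest paths, shatters the strings along them, expands and subdivides the resulting supernodes in a prescribed order, and recurses on the rest. Davies~\cite{Dav25} first treats outerstring graphs, uses them to build a structure called an encasing, and then runs an induction on such structures.

We keep the reduction to a clustering problem that is common to both proofs, but find the clustering differently. Repeated breadth-first chopping, analyzed through a complete bipartite minor, is due to Klein, Plotkin, and Rao~\cite{KPR93}. Two-round versions appear in the work of Fujiwara and Papasoglu~\cite{FP21} and Bonamy et al.~\cite{BBE}, and our Lemma~\ref{lem:shallow} adapts that style of argument to strings. The idea of perturbing the chops is due to Hershkowitz and Li~\cite{HL22}, who used hammock decompositions to obtain scattering partitions~\cite{Fil24} of series-parallel graphs. Our contribution is a simple perturbation rule that works on every planar graph, together with its analysis.

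\section{Technical Overview}

\subsection{$O(1)$-Distortion Planar Emulator}

\subsubsection{The clustering we need}

We may assume that $G$ is connected, since components can be handled separately. Take a representation by simple arcs with finitely many intersection points. As usual (see \cite[Lemma~1.4]{Lee17}), place a vertex at each intersection point and at least one on each string, and join vertices that are consecutive along a string. This gives a connected planar \emph{base graph} $B$. The vertices on a string $s$ form a connected set $R_s$, its \emph{region}. Two strings are adjacent exactly when their regions meet, and every vertex and edge of $B$ lies in a region.

A \emph{strand} is a path of $B$ whose vertices all lie in one region. Let $d(x,y)$ be the least number of strands whose concatenation is a walk from $x$ to $y$. Given a partition of $V(B)$ into connected sets, called \emph{clusters}, we contract each cluster to obtain the \emph{cluster graph}. We write $\hop(x,y)$ for the distance in this graph between the clusters of $x$ and $y$.

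\begin{lemma}\label{lem:cluster}
In polynomial time one can partition $V(B)$ into clusters with the following properties.
\begin{enumerate}
\item \textnormal{[Diameter.]} If $x$ and $y$ lie in one cluster, then $d(x,y)\le 61$.
\item \textnormal{[Scattering.]} If $x$ and $y$ lie on one strand, then $\hop(x,y)\le 450$.
\end{enumerate}
\end{lemma}

Up to constants, this is \cite[Lemma~2.1]{CCTZ26}; Davies calls such a partition an impression. The emulator is the cluster graph with one leaf attached for each string.

\subsubsection{Finding the clustering: A comparison with \cite{KPR93}}

A first attempt is to cut $B$ into thin \emph{slabs} according to the distance $d$ from a root, and then to cut each slab according to the distance from a second root. Every vertex can now travel in two directions, one toward each root. A connected set cannot have three disjoint ``legs'' that each travel far in both directions, because they would form a $K_{3,3}$ minor. This gives [diameter]. It also gives [scattering] for strands that stay in one slab.

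The attempt fails on a strand that weaves between two slabs. To handle it, we run one more breadth-first search in a thin zone around each cut. We then move the cut so that every vertex of the zone can advance one level in this search using only two strands, each essentially inside one slab. Such strands cost $O(1)$ hops, so the legs in the zone are now short \emph{in the cluster graph}. If a weaving strand had three vertices many hops apart, their legs would be disjoint, and we would again find a $K_{3,3}$ minor. In contrast to \cite{HL22}, we never need to bound how often a given strand crosses the cut.

\subsection{$(1+\e,+\mathrm{poly}\log n)$-Distortion Planar Emulator}

Here we follow the plan of \cite{CCTZ26}: choose canonical paths from a separator hierarchy as in \cite{CC25}, reweight them as in Nguyen, Scott, and Seymour~\cite{NSS25}, resolve conflicts by priority, and count detours. Two changes shorten the argument. First, the separators and the paths are taken in the planar emulator, so we need no separator theorem for string graphs. Second, we use only one distance scale, since a longer shortest path is a concatenation of paths at that scale.

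\section{Preliminaries}

We identify a vertex set with the subgraph it induces. Logarithms are in base $2$.

A \emph{link system} on a connected set $X\subseteq V(B)$ is a family of paths in $X$, called \emph{links}, that is closed under taking subpaths and contains all paths in $X$ with at most one edge. The \emph{link distance} between two vertices is the least number of links whose concatenation is a walk between them. Unless stated otherwise, the links are the strands contained in $X$; their link distance is at least $d$.

Once a root is chosen in $X$, the \emph{level} of a vertex is its link distance from the root. The levels of two vertices on a link differ by at most one. Every vertex $v$ other than the root starts a \emph{descending} link: its last vertex is one level below $v$, and all its other vertices have the level of $v$. To find one, take the first link of a shortest chain from $v$ to the root, and stop when the level first drops. In particular, the vertices of level at most $j$ form a connected set for every $j\ge0$.

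\section{$O(1)$-Distortion Planar Emulator}\label{S:const}

\subsection{Proof of Theorem~\ref{thm:main} from the clustering}\label{SS:emulator}

Take the cluster graph of Lemma~\ref{lem:cluster} and give each edge weight $62$. For each string $s$, choose $x_s\in R_s$ and attach $s$ as a leaf to the cluster of $x_s$ by an edge of weight $31$. The resulting graph $H$ is planar. Let $s\ne t$ be strings and put $k=\hop(x_s,x_t)$, so that $\delta_H(s,t)=62(k+1)$.

Every edge of $B$ is a strand, so [diameter] gives $d(x_s,x_t)\le 61(k+1)+k$. Consecutive strands of a walk lie in intersecting regions, and hence
\[
\delta_G(s,t)\le d(x_s,x_t)+1\le 62(k+1)=\delta_H(s,t).
\]
Conversely, a shortest $s$--$t$ path in $G$ gives $d(x_s,x_t)\le\delta_G(s,t)+1\le2\,\delta_G(s,t)$. By [scattering], $k\le 900\,\delta_G(s,t)$. Thus $\delta_H(s,t)\le 62\cdot901\cdot\delta_G(s,t)=55862\cdot\delta_G(s,t)$. \qed

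\subsection{Shallow sets}

We turn to Lemma~\ref{lem:cluster}. A connected set $X$ with a link system is \emph{$w$-shallow} if there is a connected set $A\subseteq V(B)\setminus X$ such that every vertex of $X$ is within link distance $w$ of a vertex of $X$ adjacent to $A$. The next lemma is the only place where the clustering uses planarity.

\begin{lemma}\label{lem:shallow}
Let $X$ be $w$-shallow, with levels measured from any root. Let $C\subseteq X$ be a connected set whose levels lie in $[j,j+h]$.
\begin{enumerate}
\item[\textnormal{(a)}] Any two vertices of $C$ are at link distance at most $4h+8w+9$.
\item[\textnormal{(b)}] The level-$j$ vertices of $C$ lie in at most two components of the set of vertices of $X$ with levels in $[j-2w-1,\,j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j\le 2w+1$, then all of $C$ is within link distance $h+2w+1$ of the root and the set in (b) is connected, so both claims hold. Otherwise, the vertices of level at most $j-2w-2$ form a nonempty connected set $A'$. The sets $A$, $A'$, and $C$ are pairwise disjoint.

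For $v\in C$, define the \emph{leg} of $v$ as the union of two walks. The first follows descending links from $v$ and stops just before entering $A'$. It uses at most $h+2w+2$ links, and after at most $h+w+1$ of them it reaches a vertex $m$ of level $j-w-1$. The second walk goes from $m$ to a vertex adjacent to $A$ using at most $w$ links. Its levels lie in $[j-2w-1,\,j-1]$, so it avoids both $A'$ and $C$.

We claim that \emph{among any three legs, two intersect}. In each leg, take the second walk together with the part of the first walk after its last vertex in $C$. Both contain $m$, so their union is connected. This union avoids $A$, $A'$, and $C$, and is adjacent to all three. Three disjoint legs would therefore give a $K_{3,3}$ minor in $B$, which proves the claim.

The leg of a level-$j$ vertex is a connected subset of the set in (b), so (b) follows.

For (a), put $\Delta=2(h+2w+2)$. The leg of $v$ lies within link distance $\Delta/2$ of $v$, so among any three vertices of $C$, two are at distance at most $\Delta$. Suppose $u,v\in C$ are at distance at least $2\Delta+2$. A $u$--$v$ path in $C$ then contains a vertex at distance exactly $\Delta+1$ from $u$, and hence at least $\Delta+1$ from $v$, a contradiction. So any two vertices of $C$ are at distance at most $2\Delta+1=4h+8w+9$.
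\end{proof}

\subsection{\textsc{CutTwice}: Constructing the clusters}

All roots and descending strands below may be chosen arbitrarily.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\underline{\textsc{CutTwice}}
\begin{enumerate}
\item \emph{Layers.} Choose a root $\rho\in V(B)$, and let $L_i=\{v: d(\rho,v)=i\}$.

\item \emph{First cut.} For each odd $i\ge1$, define the \emph{zone} $Z_i=L_i\cup L_{i+1}\cup L_{i+2}$. Root each component of $Z_i$ and compute its levels, the \emph{zone levels}. From each non-root vertex of $L_i$, choose a strand in $Z_i$ that is descending for the zone levels. Let $P_i$ consist of $L_i$ and of every vertex that occurs on a chosen strand other than as its last vertex. The \emph{slabs} are
\[
S_1=P_1\qquad\text{and}\qquad S_i=(L_{i-1}\setminus P_{i-2})\cup P_i\quad\text{for }i=3,5,7,\dots
\]

\item \emph{Second cut.} Root each component of each slab and compute its levels. Divide it into \emph{bands}, the $k$th band consisting of levels $8k,\dots,8k+7$. The clusters are the components of the bands, together with $\{\rho\}$.
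\end{enumerate}
\end{minipage}}
\end{center}

A strand chosen in Step~2 starts in $L_i$ and stays in $Z_i$, so $L_i\subseteq P_i\subseteq L_i\cup L_{i+1}$. Hence the slabs partition $V(B)\setminus\{\rho\}$, and $Z_i\setminus P_i\subseteq S_{i+2}$.

The procedure runs in polynomial time. Indeed, two vertices are joined by a strand in a set $X$ exactly when they lie in one component of some $R_s\cap X$, so levels and descending strands can be found by breadth-first search.

Call a strand a \emph{step} if all its vertices, except possibly the last, lie in one slab.

\begin{lemma}\label{lem:steps}
Let $X$ be a component of a slab (respectively, of a zone). There is a connected set $A$ disjoint from $X$ such that, from every vertex of $X$, a walk in $X$ of at most three (respectively, four) steps leads to a vertex adjacent to $A$.
\end{lemma}

\begin{proof}
Refine the layers into the following sequence of \emph{sublayers}:
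\[
L_0,\quad L_1,\ P_1\setminus L_1,\ L_2\setminus P_1,\quad L_3,\ P_3\setminus L_3,\ L_4\setminus P_3,\quad\dots
\]
Every $v\ne\rho$ starts a strand that ends in an earlier sublayer and otherwise stays in the sublayer of $v$. If $v\in P_i\setminus L_i$, follow backwards a chosen strand that put $v$ in $P_i$. In the other cases, follow a strand that is descending for the layers of Step~1. Either way, stop on first reaching an earlier sublayer. These strands are steps, since each sublayer other than $L_0$ lies in a slab.

A slab consists of at most three consecutive sublayers, and a zone of four. Let $A$ be the union of all sublayers before these. It is connected, because the steps just found lead from each of its vertices to $\rho$ within $A$. From a vertex of $X$, follow these steps and stop just before entering $A$.
\end{proof}

\subsection{Diameter and scattering bounds within a slab}

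\begin{lemma}\label{lem:slab}
The \textnormal{[diameter]} property holds. Moreover, $\hop(x,y)\le5$ whenever $x$ and $y$ lie on one step.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:steps}, each component of a slab is $3$-shallow. Applying Lemma~\ref{lem:shallow}(a) to a cluster, with $w=3$ and $h=7$, gives the bound $61$.

Now consider a strand inside one slab. If it lies in one band, then it lies in one cluster. Otherwise its levels are $j$ and $j+1$, where the levels $j-7,\dots,j$ form a band. By Lemma~\ref{lem:shallow}(b), the strand meets at most two clusters of that band. Distinct clusters of one band are nonadjacent. So the clusters met by the strand induce a connected bipartite graph with at most two vertices on one side, and such a graph has diameter at most $4$. The last vertex of a step adds at most one hop.
\end{proof}

\subsection{Scattering bound across slabs}

\begin{lemma}\label{lem:zone}
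The \textnormal{[scattering]} property holds.
\end{lemma}

\begin{proof}
A strand through $\rho$ lies in $L_0\cup L_1$, so it is the union of two steps ending at $\rho$, and Lemma~\ref{lem:slab} applies. Every other strand lies in two consecutive layers, and hence in a component $X$ of some zone $Z_i$. Let $g$ be the zone level on $X$, and let $r$ be the root of $X$.

We first show that \emph{every $v\in X\setminus\{r\}$ reaches level $g(v)-1$ by at most two steps in $X$ that use only the levels $g(v)$ and $g(v)-1$.}
\begin{itemize}
\item If $v\in P_i$, then $v$ lies on a chosen strand and is not its last vertex. The rest of that strand is descending, and it is a step because $P_i\subseteq S_i$.
\item If $v\notin P_i$, follow a descending strand from $v$ until it ends or enters $P_i$. This is a step because $Z_i\setminus P_i\subseteq S_{i+2}$. If the level has not yet dropped, continue as in the first case.
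\end{itemize}

Call a path in $X$ \emph{short} if any two of its vertices $x,y$ satisfy $|g(x)-g(y)|\le1$ and $\hop(x,y)\le10$. The short paths form a link system on $X$. Every step in $X$ is short by Lemma~\ref{lem:slab}, so $X$ is $4$-shallow in this system by Lemma~\ref{lem:steps}.

The levels from $r$ in the new system are again given by $g$. They are at least $g$, since $g$ changes by at most one along a short path. They are at most $g$, since by Lemma~\ref{lem:slab} the walk of at most two steps found above contains a short path with the same ends.

A strand in $X$ is a connected set on which $g$ varies by at most one. By Lemma~\ref{lem:shallow}(a) for the new system, with $w=4$ and $h=1$, any two of its vertices are joined by at most $45$ short paths. They are therefore at most $450$ hops apart.
\end{proof}

Lemmas~\ref{lem:slab} and~\ref{lem:zone} prove Lemma~\ref{lem:cluster}, and with it Theorem~\ref{thm:main}.

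\section{$(1+\e,+\mathrm{poly}\log n)$-Distortion Planar Emulator}\label{S:eps}

We now prove Theorem~\ref{thm:eps}. We may assume that $G$ is connected, that $n\ge2$, and that $\e$ is below a small absolute constant. Write $\delta=\delta_G$. We first remove the cluster vertices from the emulator by a standard contraction, also used in \cite{Dav25}.

\begin{corollary}
There are an absolute constant $M$ and an unweighted planar graph $F$ on $V(G)$ such that $\delta\le M\delta_F$ and $\delta_F\le M\delta$.
\end{corollary}

\begin{proof}
In the graph $H$ of Section~\ref{SS:emulator}, every cluster is within $451$ edges of $V(G)$ by [scattering]. Grow a breadth-first forest from $V(G)$ and contract each tree to its root; call the result $F$. The ends of an edge of $F$ are joined by at most $903$ edges of $H$, so their distance in $G$ is at most $M:=62\cdot903$. The ends of an edge of $G$ are joined by at most $902$ edges of $H$, and hence of $F$.
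\end{proof}

\subsection{Straight paths, separators, and highways}

\paragraph{Straight paths.}
Put $K=2M^2$. A \emph{straight path} is a path of $F$ whose vertices carry integer \emph{stamps} $\tau$ that are monotone along the path, take each value at most $M$ times, and satisfy
\[
\bigl|\,|\tau(x)-\tau(y)|-\delta(x,y)\,\bigr|\le K\qquad\text{for all $x,y$ on the path.}
\]
Its \emph{span} is the distance in $G$ between its ends. Subpaths of a straight path are straight. A straight path of span $\sigma$ has $O(\sigma+1)$ edges, and cutting it at a vertex gives two paths of total span at most $\sigma+3K$.

Any two vertices are joined by a straight path. To see this, take a shortest path $v_0\dots v_m$ between them in $G$, and replace each edge $v_iv_{i+1}$ by a path of at most $M$ edges in $F$. Stamp all but the last vertex of that path with $i$, and stamp $v_m$ with $m$. Then delete closed subwalks until a path remains. A vertex stamped $i$ is within distance $M^2$ of $v_i$ in $G$, which gives the required inequality.

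\paragraph{Separators.}
In a connected planar graph one can find, in polynomial time, three shortest paths whose removal leaves components with at most half of the vertices each \cite{LT79}, \cite[Lemma~2.3]{Tho04}. Apply this recursively. The graph $F$ is the \emph{piece} of depth $0$, and the components left from a piece of depth $t$ are pieces of depth $t+1$. Each vertex is removed from exactly one piece, which defines the \emph{piece} and the \emph{depth} of that vertex. Depths are at most $\log n$, and the pieces of depth $t$ are the components of the set of vertices of depth at least $t$. Set
\[
q=\lceil\e^{-1}\log n\rceil,\qquad \ell=\lceil q\log n\rceil^2,\qquad D=q\ell .
\]
Cut each separator path into \emph{blocks} of $\ell$ consecutive vertices, the last possibly shorter. Assign to each vertex one block containing it.

\paragraph{Highways.}
For each pair $u\ne v$ with $\delta(u,v)\le D$, fix a straight $u$--$v$ path. Cut it at every vertex whose depth is smaller than that of all earlier vertices, or smaller than that of all later vertices. This gives $O(\log n)$ subpaths, which we call \emph{arcs}. Each arc can be directed from one end $a$ to the other end $b$ so that $b$ has depth at most that of $a$, and all other vertices have depth at least that of $a$. Thus the arc without $b$ lies in the piece of $a$, and the piece of $b$ contains the piece of $a$. The \emph{type} of the arc is the pair (block of $a$, block of $b$).

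For each type that occurs, choose one arc of that type and delete its last vertex. The resulting straight paths are the \emph{highways}. List them as $Q_1,Q_2,\dots$ in nondecreasing order of the depth of their first vertices.

An edge of $Q_i$ is \emph{light} if neither of its ends lies on an earlier highway. Its weight is the absolute difference of its stamps in $Q_i$. All remaining edges of $F$ are \emph{heavy} and have weight $M+K$. Light edges of different highways share no vertex, and no weight exceeds $M+K$. Let $\delta'$ denote distance in $F$ under these weights.

\subsection{Detour analysis}

\begin{lemma}\label{lem:detour}
If a highway has ends $x$ and $y$, then $\delta'(x,y)\le\delta(x,y)+O(\ell)$.
\end{lemma}

\begin{proof}
Let the highway be $Q_i$. We maintain an $x$--$y$ walk $W$ divided into \emph{segments}, each a subpath of a highway. Initially $W=Q_i$. For $j=i-1,\dots,1$, if $W$ meets $Q_j$, we make a \emph{detour}: the part of $W$ between its first and last visits to $Q_j$ is replaced by the subpath of $Q_j$ with the same ends. A detour increases the number of segments by at most two. It cuts at most two segments, so by the triangle inequality it increases the total span by at most $6K$. Since $\delta(x,y)=O(D)$, the walk has $O(D)$ edges throughout the first $D$ detours.

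Consider one of these detours, along a highway $Q_j$ that came from an arc from $a$ to $b$. Just before it, $W$ consists of subpaths of later highways, so all its vertices have depth at least that of $a$. Since $W$ meets $Q_j$, it lies in the piece of $a$. Hence $x$ is within $O(D)$ edges of $a$ inside the piece of $a$, and within $O(D)$ edges of $b$ inside the piece of $b$.

Only $O(\log n)$ pieces contain $x$. In each of them, only $O(D/\ell)=O(q)$ of its blocks come within $O(D)$ edges of $x$, because these blocks are cut from three shortest paths of the piece. So there are $O(q^2\log^2n)=O(\ell)$ possible types for $Q_j$, and each is used at most once. For small $\e$ this number is less than $D=q\ell$. Therefore only $O(\ell)$ detours occur in total.

The final walk thus has $O(\ell)$ segments, of total span at most $\delta(x,y)+O(\ell)$. By construction, no interior vertex of a segment lies on a highway earlier than the segment's own. So all edges of a segment except possibly the first and last are light edges of that highway, and the weight of the segment exceeds its span by at most $O(1)$. Summing over the segments proves the lemma.
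\end{proof}

\subsection{Proof of Theorem~\ref{thm:eps}}

\paragraph{Upper bound.}
The ends $a,b$ of an arc are within $\ell$ edges of the corresponding ends of the highway of its type. By Lemma~\ref{lem:detour}, $\delta'(a,b)\le\delta(a,b)+O(\ell)$. Summing over the arcs of the fixed straight path gives $\delta'(u,v)\le\delta(u,v)+O(\ell\log n)$ whenever $\delta(u,v)\le D$. For arbitrary $u$ and $v$, cut a shortest path of $G$ into at most $\delta(u,v)/D+1$ parts of length at most $D$. This yields
\[
\delta'(u,v)\le\delta(u,v)+O(\ell\log n)\Bigl(\frac{\delta(u,v)}{D}+1\Bigr)\le(1+O(\e))\,\delta(u,v)+O(\e^{-2}\log^5n).
\]

\paragraph{Lower bound.}
Split a $u$--$v$ path of $F$ into heavy edges and maximal runs of light edges. A run is a subpath of one highway, so its weight is at least its span minus $K$. A heavy edge $xy$ has weight at least $\delta(x,y)+K$. The number of runs exceeds the number of heavy edges by at most one, so $\delta'(u,v)\ge\delta(u,v)-K$.

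\medskip
Finally, attach a leaf to each vertex of $F$ by an edge of weight $K/2$, and let these leaves represent $V(G)$. This gives a planar graph on $2n$ vertices in which distinct $u,v\in V(G)$ are at distance $\delta'(u,v)+K$. Every part of the construction takes polynomial time, and rescaling $\e$ by a constant completes the proof. \qed

\begin{thebibliography}{CCTZ26}
\small

\bibitem[BBE+20]{BBE}
M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot, and A.~Scott.
Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces.
arXiv:2012.02435.

\bibitem[Bin20]{Bin20}
A.~Biniaz.
Plane hop spanners for unit disk graphs: Simpler and better.
\emph{Computational Geometry} 89:101622, 2020.

\bibitem[CC25]{CC25}
H.-C.~Chang and J.~Conroy.
Distance approximating minors for planar and minor-free graphs.
In \emph{FOCS 2025}, pages 734--754.

\bibitem[CCL+23]{CCL23}
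H.-C.~Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Covering planar metrics (and beyond): $O(1)$ trees suffice.
In \emph{FOCS 2023}, pages 2231--2261.

\bibitem[CCTZ26]{CCTZ26}
H.-C.~Chang, J.~Conroy, Z.~Tan, and D.~W.~Zheng.
Cutting planarians: Planar emulators for string graphs.
In \emph{STOC 2026}, pages 2140--2151. Statement numbers refer to the full version, arXiv:2510.21700.

\bibitem[Dav25]{Dav25}
J.~Davies.
String graphs are quasi-isometric to planar graphs.
arXiv:2510.19602.

\bibitem[Fil24]{Fil24}
A.~Filtser.
Scattering and sparse partitions, and their applications.
\emph{ACM Transactions on Algorithms} 20(4), 2024.

\bibitem[FP21]{FP21}
K.~Fujiwara and P.~Papasoglu.
Asymptotic dimension of planes and planar graphs.
\emph{Transactions of the American Mathematical Society} 374, 2021.

\bibitem[HL22]{HL22}
D.~E.~Hershkowitz and J.~Li.
$O(1)$ Steiner point removal in series-parallel graphs.
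In \emph{ESA 2022}. arXiv:2104.00750.

\bibitem[KPR93]{KPR93}
P.~Klein, S.~A.~Plotkin, and S.~Rao.
Excluded minors, network decomposition, and multicommodity flow.
In \emph{STOC 1993}, pages 682--690.

\bibitem[Lee17]{Lee17}
J.~R.~Lee.
Separators in region intersection graphs.
In \emph{ITCS 2017}.

\bibitem[LT79]{LT79}
R.~J.~Lipton and R.~E.~Tarjan.
A separator theorem for planar graphs.
\emph{SIAM Journal on Applied Mathematics} 36(2):177--189, 1979.

\bibitem[NSS25]{NSS25}
T.~Nguyen, A.~Scott, and P.~Seymour.
Asymptotic structure. II. Path-width and additive quasi-isometry.
arXiv:2509.09031.

\bibitem[Tho04]{Tho04}
M.~Thorup.
Compact oracles for reachability and approximate distances in planar digraphs.
\emph{Journal of the ACM} 51(6):993--1024, 2004.

\end{thebibliography}

\end{document}
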